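# Eigenfunctions Spread over Several Wells in the Mixed State: Existence, Probability and Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in the semiclassical limit $h\to0$, when an eigenfunction of the quartic Hamiltonian of surface quadrupole oscillations occupies both the central and the peripheral minima. Such eigenfunctions occur near every crossing of a central and a peripheral local level, with any prescribed division of probability, and nowhere else. For small $\gamma>0$, the parameter values at which both amplitudes exceed $e^{-\gamma/h}$ have measure $e^{-(S-\gamma+o(1))/h}$, where $S$ is an explicit barrier action. The crossings obey a Weyl law of order $h^{-4}$, and the two local states that meet at them are asymptotically uncorrelated. These results need no hypothesis on the classical motion.

## 1. Introduction

In polar coordinates, the quartic deformation potential of the quadrupole oscillations of a charged drop is
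$$U=u(r)+\tfrac13r^3(1-\cos3\varphi),\qquad u(r)=\tfrac{\kappa}{2}r^2-\tfrac13r^3+r^4,\qquad \kappa=1/W. \tag{1.1}$$
The classical Hamiltonian is $H=p^2/2+U$ and the quantum one is $P=-\frac{h^2}{2}\Delta+U$, with $h=m^{-1/2}$ for mass $m$. As in [1], we consider only $A_1$ states, which are invariant under the whole group $C_{3v}$. Eigenfunctions are normalized, $h$ is small, and $c,C$ denote positive constants independent of $h$.

For $W>16$ the function $u$ has a maximum $E_S$ at $r_S$ and a second minimum $E_+$ at $r_+$, where $r_{S,+}=(1\mp\sqrt{1-16\kappa})/8$. Let $\mathcal D$ be the set of points $z=(\kappa,E)$ with $W>16$ and $\max(0,E_+)<E<E_S$. Let $r_1<r_S<r_2$ be the roots of $u=E$ adjacent to $r_S$. The allowed region consists of a central well $\Omega_c\subset\{r\le r_1\}$ and three peripheral wells, with union $\Omega_p\subset\{r\ge r_2\}$.

The region $\mathcal D$ contains the segment $W=18$, $E_S/2<E<E_S$. There the motion is observed numerically to be chaotic in $\Omega_c$ and regular in $\Omega_p$, a situation called the mixed state [1].

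We measure the division of an eigenfunction between the wells by
$$w=\int_{r<r_S}|\psi|^2\,dx\,dy .$$
With $q(r)=2(u(r)-E)$, the results involve the actions
$$S_c=\int_{r_1}^{r_S}\!\sqrt q\,dr,\qquad S_p=\int_{r_S}^{r_2}\!\sqrt q\,dr,\qquad S=S_c+S_p,\qquad \gamma_0=\min(S_c,S_p). \tag{1.2}$$

Our method is analytic continuation in both $E$ and $\kappa$. It works because $\partial U/\partial\kappa=r^2/2$ is smaller everywhere in the central well than anywhere in the peripheral ones.

**Local operators.** Fix $z_0=(\kappa_0,E_0)\in\mathcal D$ and a small $\delta>0$. Put $S_0=S(z_0)$ and $\tau=e^{-(S_0-\delta)/h}$. Choose radii $\rho_1,\rho_2$ and a small closed rectangle $\mathcal B$ centred at $z_0$ such that, throughout $\mathcal B$:

- $r_1<\rho_1<r_S<\rho_2<r_2$;
- the actions (1.2), taken either with $r_1,r_2$ or with $\rho_1,\rho_2$ as limits, are within $\delta/2$ of their original values at $z_0$.

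Let $\mathcal B'$ be the concentric rectangle of half the size.

Take smooth radial functions $Z_c,Z_p\ge0$, compactly supported in $r<\rho_1$ and $r>\rho_2$ respectively, with $u+Z_c+Z_p>E$ everywhere for $z\in\mathcal B$. The operators
$$P_c=P+Z_p,\qquad P_p=P+Z_c,\qquad P_0=P+Z_c+Z_p$$
retain the central well, the peripheral wells, and no well. We write $R=(P-E)^{-1}$, and similarly $R_c,R_p,R_0$.

With $r_0=r_S(\kappa_0)$, set
$$\beta=\tfrac12(r^2-r_0^2),\qquad \lambda=E-\tfrac12\kappa r_0^2 .$$
We use $(\kappa,\lambda)$ as coordinates for $z$, so that $U-E$ depends on $z$ through $\kappa\beta-\lambda$. Complex points are written $z+i\eta$, with $\eta=(\eta_\kappa,\eta_\lambda)$. Note that $\beta\le-c$ for $r\le\rho_1$ and $\beta\ge c$ for $r\ge\rho_2$.

**Resolvent estimates.** The first estimate is of Agmon and Combes–Thomas type [4,5].

**Lemma 1.** *Let $Q$ be one of $P,P_c,P_p,P_0$. Let the parameters range over a compact complex set on which the potential of $Q-E$ takes no value in $(-\infty,0]$. Let $\Phi(r)$ be smooth, with $\Phi'$ compactly supported in $(0,\infty)$ and $|\Phi'|<\operatorname{Re}\sqrt q$ on its support. Then $e^{\Phi/h}(Q-E)^{-1}e^{-\Phi/h}$ exists and is uniformly bounded.*

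*Proof.* The conjugated operator $e^{\Phi/h}(Q-E)e^{-\Phi/h}$ has principal symbol $\frac12[(p_r+i\Phi')^2+q+n]$. Here $n\ge0$ collects the angular kinetic energy, the angular term of (1.1) and the functions $Z$. At a zero of the symbol,
$$|\Phi'|=\operatorname{Re}\sqrt{q+n}\ge\operatorname{Re}\sqrt q .$$
This is impossible on $\operatorname{supp}\Phi'$, and the hypothesis on the parameters excludes zeros elsewhere. The symbol is thus elliptic with weight $1+p^2+r^4$, so the operator has a uniformly bounded inverse [6, Ch. 4]. ∎

Taking $|\Phi'|$ close to $\operatorname{Re}\sqrt q$, we obtain for $z\in\mathcal B$
$$\|Z_cR_0Z_p\|\le\tau,\qquad \|1_{r<r_S}R_0Z_p\|+\|1_{r>r_S}R_0Z_c\|\le e^{-(\gamma_0(z_0)-\delta)/h}. \tag{1.3}$$

**Lemma 2.** *Let $z\in\mathcal B$ and $0<|\eta|\le1$. At $z+i\eta$ we have $\|R_c\|\le C/|\eta|$ if $\eta_\kappa\eta_\lambda\ge0$, and $\|R_p\|\le C/|\eta|$ if $\eta_\kappa\eta_\lambda\le0$.*

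*Proof.* Let $\|\psi\|=1$ and $f=(P_c-E)\psi$. Let $\vartheta$ be a radial cutoff that equals 1 for $r\ge\rho_1$ and vanishes near $r\le r_1$. The real part of $\langle\vartheta^2\psi,f\rangle$ gives
$$\int_{r\ge\rho_1}(1+r^4)|\psi|^2\le C(h^2+\|f\|). \tag{1.4}$$
Also $\operatorname{Im}\langle\psi,f\rangle=\int(\eta_\kappa\beta-\eta_\lambda)|\psi|^2$. For $r\le\rho_1$ the bracket has one sign and modulus at least $c|\eta|$. Hence
$$\|f\|\ge c|\eta|-C|\eta|(h^2+\|f\|),$$
which gives the bound on $R_c$, since the same holds for the adjoint. For $P_p$ use the region $r\le\rho_2$ in (1.4). ∎

**Resonances.** By Rellich's theorem, the levels of $P_c$ and $P_p$ form analytic curves in $\kappa$, with analytic orthonormal eigenfunctions. Since $E$ increases along each curve, only $O(h^{-2})$ of them meet $\mathcal B$.

The Hellmann–Feynman formula gives $d\lambda/d\kappa=\langle\beta\rangle$. By (1.4), this is at most $-c$ on central curves and at least $c$ on peripheral ones. A central and a peripheral curve therefore cross at most once in $\mathcal B$.

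We call a crossing pair a *resonance*. It has a position $z_*=(\kappa_*,E_*)$, a central eigenfunction $\phi$ and a peripheral eigenfunction $\chi$. Its relative velocity and coupling are
$$v=\langle\chi,\beta\chi\rangle-\langle\phi,\beta\phi\rangle\in[c,C],\qquad J=\langle\chi,Z_p\phi\rangle .$$
There are $O(h^{-4})$ resonances, and different ones may have the same position.

**Continuation.** For $\sigma=\pm$ put $R_c^\sigma=(P_c-E-i\sigma\varepsilon)^{-1}$, and similarly for $R_p^\sigma$. The differences $(R_c^+-R_c^-)/2\pi i$ and $(R_p^+-R_p^-)/2\pi i$ are sums of eigenprojections weighted by Lorentzians. At fixed $h$, as $\varepsilon\to0$, the product of a central and a peripheral Lorentzian tends to a point mass $1/v$ at their crossing. Levels outside $\mathcal B$ contribute $O(\varepsilon)$ when we integrate over $\mathcal B'$.

Lemma 2 shows that every pair $R_c^\sigma,R_p^{\sigma'}$ can be continued *together*:
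$$\text{to }\sigma\eta_\lambda>0\ \text{ if }\sigma'=\sigma,\qquad\qquad \text{to }\sigma\eta_\kappa>0\ \text{ if }\sigma'=-\sigma, \tag{1.5}$$
with the other variable kept real.

To shift a contour past a smooth cutoff $g$, we use the identity [7, §3.1]
$$\int gF\,ds=\int g_N(s)F(s+i\eta_0)\,ds+\frac{i}{N!}\int_0^{\eta_0}\!\!\int g^{(N+1)}(s)(i\eta)^NF(s+i\eta)\,ds\,d\eta . \tag{1.6}$$
Here $F$ is holomorphic in the strip, $\eta_0$ has either sign, and $g_N=\sum_{n\le N}g^{(n)}(i\eta_0)^n/n!$.

## 2. Mixing of the wells in the eigenfunction structure

Berezovoj, Bolotin and Cherkaskiy proposed detecting quantum manifestations of classical stochasticity by comparing the parts of one eigenfunction in different wells, and illustrated this with a computed state [1]. Further numerical work described the nodal patterns [2]. It also found that the amplitudes in different wells usually differ by orders of magnitude [3].

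Exponential upper bounds on tunnelling, and sharp results for low-lying states, are classical [4,8]. So is the sensitivity of tunnelling to asymmetry [9]. Lower bounds for highly excited states have been obtained under conditions on the state inside the well [10,11]. Excited states of identical wells are treated in [12], and a semiclassical formula for chaotic tunnelling is derived in [13]. Here the wells are inequivalent, the states are highly excited, and nothing is assumed about them.

Separating states by their level velocities is an idea used by Hassell [14] and Gomes [15]. The resonances form a two-parameter eigenvalue problem of the kind studied by Atkinson [16].

### Where mixed eigenfunctions occur

**Theorem 1.** *Fix $0<\gamma<\gamma_0(z_0)-\delta$ and $0<\theta<1$.*

*(a) Suppose an eigenfunction of $P$ at $z\in\mathcal B'$ has $\min(w,1-w)\ge\alpha^2$, where $\alpha\ge e^{-\gamma/h}$. Then $z$ is within $C\tau/\alpha$ of a resonance.*

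*(b) Within $Ch^{-6}\tau$ of every resonance in $\mathcal B'$ there is a point at which $P$ has an eigenfunction with $w=\theta$.*

*(c) Suppose the resonance is isolated, meaning that at $\kappa_*$ no other local level lies within $\tau e^{\gamma/h}$ of $E_*$. Then this eigenfunction equals $\sqrt\theta\,\phi+\sqrt{1-\theta}\,\chi+O(h^{-6}e^{-\gamma/h})$ in $L^2$, after a choice of phases.*

*Proof.* If $P\psi=E\psi$, then exactly
$$\psi=\psi^c+\psi^p,\qquad \psi^c=R_0Z_c\psi,\qquad \psi^p=R_0Z_p\psi .$$
Since $(P_c-E)\psi^c=Z_cR_0Z_p\psi$, the estimates (1.3) give
$$\|(P_c-E)\psi^c\|\le\tau,\qquad \|\psi^c\|=\sqrt w+o(e^{-\gamma/h}). \tag{2.1}$$
The same holds for $\psi^p$, with $P_p$ and $1-w$.

In case (a), $E$ is therefore within $2\tau/\alpha$ of a level of each local operator. The two level curves have slopes of opposite signs, so they cross within $C\tau/\alpha$. Part (c) follows from (2.1) and the spectral theorem, applied at $\kappa_*$.

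For (b), put $\ell=h^{-6}\tau$. Let $X$ be the set of $\kappa$ within $C_1\tau/h$ of the abscissa of some resonance, so that $|X|=O(h\ell)$. For large $C_1$ and $\kappa\notin X$, no energy near $E_*$ is within $2\tau/h$ of both local spectra. By (2.1), each eigenfunction there has $w>1-h^2$ or $w<h^2$. The estimate (1.4) holds for $P$ on the annulus $\rho_1\le r\le\rho_2$, so the slopes in these two cases are at most $-c$ and at least $c$ respectively.

Choose $\kappa_-\notin X$ in $[\kappa_*-2\ell,\kappa_*-\ell]$. At $\kappa_-$ the central curve of the resonance lies above the peripheral one, at a distance between $c\ell$ and $C\ell$.

A central local eigenfunction satisfies $\phi=R_0Z_c\phi$. Hence
$$\|(P-E)\phi\|=\|Z_pR_0Z_c\phi\|\le\tau, \tag{2.2}$$
and likewise for $\chi$. So $P(\kappa_-)$ has a level within $\tau$ of each of the two curves. The upper level has $w>1-h^2$ and the lower one has $w<h^2$.

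Follow these two levels, labelled by their order in the spectrum, over $[\kappa_-,\kappa_-+C_2\ell]$. Suppose that no eigenfunction belonging to either has $w=\theta$. The values of $w$ on an eigenspace form an interval, and limits of eigenfunctions are eigenfunctions. Thus $w>\theta$ persists on the upper level, $w<\theta$ persists on the lower one, and the levels never meet.

However, outside $X$ their distance decreases at rate at least $2c$, and on $X$ it changes at a bounded rate. For large $C_2$ they must meet, which is a contradiction. ∎

### How probable they are

**Theorem 2.** *Let $\mathcal O$ be a nonempty open set with compact closure in $\mathcal D$, and let $0<\gamma<\min_{\overline{\mathcal O}}\gamma_0$. Let $\mathcal W$ be the set of $W$ for which some eigenfunction with $(1/W,E)\in\mathcal O$ has $\min(w,1-w)\ge e^{-2\gamma/h}$. Then its Lebesgue measure is*
$$|\mathcal W|=\exp\Big[-\frac{\inf_{\mathcal O}S-\gamma+o(1)}{h}\Big]. \tag{2.3}$$

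At $W=18$ we have $u=r^2(r-\frac16)^2$, so $\gamma_0=S/2$ and
$$S=\frac{\sqrt2}{1728}\int_{-s_1}^{s_1}\sqrt{(1-s^2)^2-E/E_S}\;ds,\qquad s_1^2=1-\sqrt{E/E_S}.$$

The main difficulty is the lower bound. One must exclude the possibility that the coupling is abnormally small whenever two levels actually cross.

**Proposition.** *For all small $h$, some resonance in $\mathcal B'$ has $|J|\ge e^{-(S_0+\delta)/h}$.*

*Proof.* Suppose this fails along a sequence $h\to0$. We shall bound a Green function from below, and then use the smallness of all the couplings to obtain an incompatible upper bound.

Shrink $\mathcal B'$ if necessary. Let $f_c$ and $f_p$ be the indicator functions of $r\le r_1/2$ and $r_+\le r\le1$, with the radii frozen at $z_0$. Define
$$G^{\sigma\sigma'}=\langle f_p,(1+R_p^{\sigma'}Z_p)R_c^\sigma f_c\rangle,\qquad D=\int_{r_1/2}^{r_+}\operatorname{Re}\sqrt q\,dr .$$
At complex points we set $\varepsilon=0$ and drop the signs.

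*Step 1: upper bounds.* Lemma 1 applies at $z+i\eta$ in two cases:

- If $\eta_\lambda=0\ne\eta_\kappa$, then $\operatorname{Im}q$ vanishes only at $r=r_0$.
- If $\eta_\lambda\ne0$ and $|\eta_\kappa|\le\frac32|\eta_\lambda|$, then $\operatorname{Im}q$ vanishes only for $r>1$.

At these radii $\operatorname{Re}q>0$. Using the same increasing weight $\Phi$ for both resolvents, we get
$$|G|\le e^{-(D-o(1))/h}. \tag{2.4}$$

Let $dt=dr/\sqrt{-q}$ be the element of classical time on the two allowed parts of $[r_1/2,r_+]$, at $z_0$. Put
$$L(\eta)=\int|\eta_\lambda-\eta_\kappa\beta|\,dt,\qquad T=\int dt,\qquad b_0=\int\beta\,dt,\qquad b_1=\int|\beta|\,dt .$$
Since $\beta$ has opposite signs on the two parts, $|b_0|<b_1$. Fix $b$ with $|b_0|<b<b_1$.

The turning points are simple, and
$$0\le\operatorname{Re}\sqrt q-\sqrt{(\operatorname{Re}q)_+}\le\frac{|\operatorname{Im}q|}{2\sqrt{|\operatorname{Re}q|}} .$$
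The last expression is integrable. Expanding away from the turning points gives
$$D(z+i\eta)\ge S(z),\qquad D(z+i\eta)=S(z)+L(\eta)+o(|\eta|)\quad\text{as }(z,\eta)\to(z_0,0). \tag{2.5}$$

Choose a product cutoff $\omega=\omega_1(\kappa)\omega_2(\lambda)$, supported in $\mathcal B'$ and equal to 1 near $z_0$. Introduce the entire function
$$\Theta(z)=\exp\big\{[S_0+\nabla S(z_0)\cdot(z-z_0)-K(z-z_0)^2]/h\big\}.$$
Take $K$ so large that, for real $z\in\mathcal B'$, we have $\Theta\le e^{(S(z)-|z-z_0|^2)/h}$, and $\Theta\le e^{-2/h}$ on $\operatorname{supp}\nabla\omega$. Then (2.4) and (2.5) give, uniformly in $z\in\mathcal B'$,
$$\limsup_{h\to0}\,h\log|(\Theta G)(z+i\eta)|\le-L(\eta)+o(|\eta|). \tag{2.6}$$
Indeed, the Gaussian factor suffices when $|z-z_0|^2\ge L(\eta)$, and the expansion in (2.5) applies otherwise.

*Step 2: a lower bound.* Fix $\kappa=\kappa_0$ and consider
$$V_h(E)=h\log|\langle f_p,Rf_c\rangle|+D(E).$$
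On the connected domain $\mathbb C\setminus[\min U,\infty)$, the function $D$ is harmonic and $V_h$ is subharmonic. By Lemma 1, $V_h\le o(1)$ on compact subsets.

Take a real $E_-<\min U$. By the maximum principle, the kernel of $R(E_-)$ dominates the Dirichlet Green function of the strip $0<x<1$, $|y|<s$, with the larger potential $u(x)+Cs$. That problem separates. The Liouville–Green approximation for its lowest transverse mode gives $V_h(E_-)\ge-Cs-o(1)$. Since $s$ is arbitrary, $V_h(E_-)\to0$.

It follows that the maximum of $V_h$ on any fixed closed disc in the domain tends to zero. Otherwise the two-constants theorem would make $V_h(E_-)\le-c$ along a subsequence.

The resolvent identity gives
$$\langle f_p,Rf_c\rangle-G=\langle f_p,RZ_cR_pZ_pR_cf_c\rangle .$$
Conjugate each factor on the right by the weight used in (2.4). The factor $Z_cR_pZ_p$ gains $e^{-(\Phi(\rho_2)-\Phi(\rho_1))/h}$. Thus on a fixed disc in the upper half-plane the right side is $O(e^{-(D+c)/h})$.

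For each small fixed $\nu>0$, there is consequently a point $\zeta=\zeta_h$ in the disc $|\zeta-\lambda_0-i\nu|\le\nu^2$ at which, by (2.5),
$$\liminf_{h\to0}\,h\log|(\Theta G)(\kappa_0,\zeta)|\ge-\nu T-o(\nu). \tag{2.7}$$

*Step 3: use of the small couplings.* Define
$$k(\kappa)=\frac{\sin(b(\kappa-\kappa_0)/h)}{\pi(\kappa-\kappa_0)},\qquad I^{\sigma\sigma'}=\lim_{\varepsilon\to0}\int\frac{\omega\,\Theta\,k\;G^{\sigma\sigma'}}{2\pi i(\lambda-\zeta)}\,d\kappa\,d\lambda .$$
The limits exist by (1.5) and (1.6).

In the combination $\sum\sigma\sigma'I^{\sigma\sigma'}$ only resonances survive. Each contributes $-4\pi^2\langle f_p,\chi\rangle J\langle\phi,f_c\rangle/v$, times the remaining factors of the integrand at $z_*$. Our assumption on $J$ therefore gives
$$\sum\sigma\sigma'I^{\sigma\sigma'}=O(h^{-5}e^{-\delta/2h}). \tag{2.8}$$

Shift each integral as in (1.5) to a small height $\eta_0$, chosen independently of $\nu$, and assume $2\nu<\eta_0$. Apply (1.6) with $g=\omega$ and $N=2$. The remainders are $O(e^{-1/h})$. This follows from Lemma 2, which gives $|G|\le C|\eta|^{-2}$, and from the bound $\Theta\le e^{-2/h}$ on $\operatorname{supp}\nabla\omega$. The shifted integrals are estimated by (2.6):

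- For $I^{+-}$ and $I^{-+}$, the factor $k$ grows by $e^{b\eta_0/h}$, whereas $L=b_1\eta_0$ and $b_1>b$.
- For $I^{--}$, no pole is crossed and $L=T\eta_0$.
- For $I^{++}$, again $L=T\eta_0$, but the pole at $\zeta$ leaves a residue.

Together with (2.8), this shows that
$$\int\omega_1(\kappa)\,k(\kappa)\,(\Theta G)(\kappa,\zeta)\,d\kappa=O(e^{-c_1/h}), \tag{2.9}$$
where $c_1>0$ does not depend on $\nu$.

In (2.9), move the contour to $\operatorname{Im}\kappa=-\nu$ and split the sine into two exponentials. Then move the term containing $e^{ib(\kappa-\kappa_0)/h}$ to $\operatorname{Im}\kappa=\nu$. Both shifts stay in the second region of Step 1, and the cutoff remainders are again $O(e^{-1/h})$.

The residue at $\kappa_0$ is $(\Theta G)(\kappa_0,\zeta)$. On the two lines the exponentials have modulus $e^{-b\nu/h}$, and $L\ge\nu(T-|b_0|)-O(\nu^2)$. Hence
$$\limsup_{h\to0}\,h\log|(\Theta G)(\kappa_0,\zeta)|\le\max\{-c_1,\;-\nu(T+b-|b_0|)+o(\nu)\}.$$
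Since $b>|b_0|$, this contradicts (2.7) for small $\nu$. ∎

*Proof of Theorem 2.* Cover $\overline{\mathcal O}$ by finitely many rectangles $\mathcal B'$. By Theorem 1(a), each contributes $O(h^{-4})$ intervals of length $O(\tau e^{\gamma/h})$. Letting $\delta\to0$ gives the upper bound.

For the lower bound, take $z_0\in\mathcal O$ and $\mathcal B\subset\mathcal O$, with $3\delta\le\gamma<\gamma_0(z_0)-\delta$. Take the resonance supplied by the Proposition, and put
$$\ell=e^{-(S_0-\gamma+2\delta)/h}.$$
Then $\tau\le\ell\le e^{-\gamma/h}$, because $\gamma<S_0/2$. We claim that every $\kappa$ with $|\kappa-\kappa_*|\le\ell$ corresponds to a point of $\mathcal W$.

By (2.2), both $(P(\kappa)-E_*)\phi$ and $(P(\kappa)-E_*)\chi$ have norm $O(\ell)$. By (1.3), each of $\phi,\chi$ has norm at most $e^{-\gamma/h}$ on the opposite side of the saddle circle. Expanding in the eigenfunctions $\psi_n$ of $P(\kappa)$, we find
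$$-J+O(\ell e^{-\gamma/h})=\langle\chi,(P(\kappa)-E_*)\phi\rangle=\sum_n(E_n-E_*)\langle\chi,\psi_n\rangle\langle\psi_n,\phi\rangle .$$
Levels outside $\mathcal B$ contribute $O(\ell^2)$, by the Cauchy–Schwarz inequality.

Suppose that every $\psi_n$ with level in $\mathcal B$ has $\min(w,1-w)<e^{-2\gamma/h}$. Then one of its two overlaps is $O(e^{-\gamma/h})$. The other overlap, multiplied by $E_n-E_*$, is $O(\ell)$. There are $O(h^{-2})$ such terms, so
$$|J|\le Ch^{-2}\ell e^{-\gamma/h}=Ch^{-2}e^{-(S_0+2\delta)/h}.$$
This contradicts the Proposition and proves the claim. Finally let $S_0\to\inf_{\mathcal O}S$ and $\delta\to0$. ∎

The covering in this proof also gives a statement at fixed $W$. Let $m\to\infty$ through the integers. Outside a set of $W$ of Hausdorff dimension zero, for all large $m$, *every* eigenfunction in $\mathcal O$ has $\min(w,1-w)<e^{-2\gamma/h}$. Indeed, $\sum_m m^2e^{-sc\sqrt m}$ converges for every $s>0$.

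### How the two parts are distributed

Let $\mu_c$ and $\mu_p$ be the unnormalized Liouville measures on the central and peripheral parts of $\{H=E\}$. Let $\hat a$ denote the Weyl quantization of $a$, and let $\sum_*$ denote summation over resonances.

**Theorem 3.** *Let $g$ be smooth and supported in $\mathcal B'$, and let $a,a'$ be smooth, compactly supported functions on phase space. Then*
$$\sum_*\frac{g(z_*)}{v}\langle\phi,\hat a\phi\rangle\langle\chi,\hat a'\chi\rangle=\frac1{36(2\pi h)^4}\int g\,\mu_c(a)\,\mu_p(a')\,d\kappa\,dE+O(h^{-3}). \tag{2.10}$$
*The number of resonances satisfies*
$$\sum_*g(z_*)=\frac1{288\pi^2h^4}\int g\left[\int_{\Omega_c}\!\int_{\Omega_p}(r'^2-r^2)\,dA'\,dA\right]d\kappa\,dE+O(h^{-3}), \tag{2.11}$$
*where $r$ and $r'$ refer to the area elements $dA$ in $\Omega_c$ and $dA'$ in $\Omega_p$.*

The weight $1/v$ is proportional to the range of $\kappa$ over which the two levels remain close. With this weight, (2.10) says that expectation values in the two wells are uncorrelated, and that each has its microcanonical mean.

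*Proof.* Let $\Pi$ be the projection onto $A_1$, that is, the average over the six elements of $C_{3v}$. Put
$$F_c=\operatorname{Tr}(\Pi R_c\hat a),\qquad F_c^0=\frac1{6(2\pi h)^2}\int\frac{a}{H+Z_p-E}\,d^2x\,d^2p .$$
Define $F_p$ and $F_p^0$ in the same way, using $a'$ and $Z_c$.

At the points allowed by Lemma 2, $|H+Z_p-E|\ge c|\eta|$. To see this, use the imaginary part for $r\le\rho_1$ and the real part elsewhere.

Apply $P_c-E$ to the quantization of $a/(H+Z_p-E)$. The result is $\hat a$ plus a remainder of trace norm $O(h^{-1}|\eta|^{-N})$, for some fixed $N$ [6]. The five nontrivial group elements contribute terms of the same order to the trace, by stationary phase. After increasing $N$, Lemma 2 therefore gives
$$F_c-F_c^0=O(h^{-1}|\eta|^{-N}),$$
and likewise for $F_p$. All four functions are $O(h^{-2}|\eta|^{-1})$.

For each pair of signs, the difference $F_c^\sigma F_p^{\sigma'}-F_c^{0,\sigma}F_p^{0,\sigma'}$ continues as in (1.5). There it is $O(h^{-3}|\eta|^{-N-1})$, uniformly in $\varepsilon$. By (1.6), taken to order $N+1$, its integral against $g$ is $O(h^{-3})$.

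Multiply by $\sigma\sigma'/(2\pi i)^2$, sum over the signs, and let $\varepsilon\to0$. The quantum terms give the left side of (2.10). The classical terms give the right side, because $E$ is a regular value of $H$.

For (2.11), apply (2.10) with $(a,a')=(1,\beta)$ and with $(a,a')=(\beta,1)$, and subtract. The factor $v$ cancels. These symbols may be cut off away from the energy surfaces at a cost $O(h^\infty)$. Finally, $\mu_c(f)=2\pi\int_{\Omega_c}f\,dA$ for functions of position, and similarly for $\mu_p$. ∎

The proof is uniform if $P_p$ is shifted by a small constant. After averaging over $W$, the correlation between central and peripheral local levels is thus flat, even on scales below the mean spacing. This is the two-point form of the independence assumed by Berry and Robnik [17].

### Relation to the classical motion

Let $\mathbb E$ denote the average over resonances with weights $g/v$, where $g\ge0$ and $g\not\equiv0$. Let $a^*$ be the classical time average of $a$, and put $\bar a=\mu_c(a)/\mu_c(1)$.

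**Corollary 1.**
$$\limsup_{h\to0}\,\mathbb E\,\big|\langle\phi,\hat a\phi\rangle-\bar a(z_*)\big|^2\le\frac{\int g\,\mu_c(|a^*-\bar a|^2)\,\mu_p(1)\,d\kappa\,dE}{\int g\,\mu_c(1)\,\mu_p(1)\,d\kappa\,dE}.$$

*Proof.* We follow the usual quantum ergodicity argument [6,18]. By Egorov's theorem, $a$ may be replaced by its average $a_t$ over a fixed time $t$, with error $O(h)$. By the Cauchy–Schwarz inequality, the squared deviation is then at most the expectation value of $|a_t-\bar a|^2$, plus $O(h)$.

Apply (2.10), using a fine partition of unity to freeze the dependence of this symbol on $z$. Then let $t\to\infty$ and use the mean ergodic theorem. ∎

Suppose one ergodic component fills all but a fraction $f$ of the central energy surface, for almost every $z$ in the support of $g$. Then the quantum variance is $O(f)$, whatever the peripheral motion. For $f=0$, the central states equidistribute at almost all resonances.

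On the regular side we obtain exact eigenfunctions with a checkerboard part. Put $\omega_x^2=u''(r_+)$ and $\omega_y^2=3r_+$.

**Corollary 2.** *Let $16<W_0<18$, with $\omega_x/\omega_y$ irrational at $W_0$. Fix $0<\theta<1$ and integers $n_1,n_2\ge0$, with $n_2$ even. As $h\to0$, there are $W\to W_0$ and eigenfunctions with $w=\theta$ and $E\to E_+(W_0)>0$ that have the following property. In the variables $\xi_1=(x-r_+)\sqrt{\omega_x/h}$ and $\xi_2=y\sqrt{\omega_y/h}$, after renormalization, they converge in $C^1_{\rm loc}$ to*
$$H_{n_1}(\xi_1)H_{n_2}(\xi_2)\,e^{-(\xi_1^2+\xi_2^2)/2},$$
*where $H_n$ are the Hermite polynomials. Their nodal curves converge locally to the corresponding rectangular grid.*

*Proof.* Theorem 1 does not use the inequality $E>E_+$. It remains valid near $E=E_+>0$ if we put $r_2=r_+$ for $E\le E_+$.

By the harmonic approximation [4,8], $P_p$ has a simple level curve $E_++O(h)$ with the stated limiting eigenfunction. For $W$ near $W_0$, this curve is at distance at least $ch$ from the other levels of $P_p$.

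By Weyl's law, the number of central levels below it is
$$\frac1{12\pi h^2}\int_{\Omega_c}(E_+-U)\,dA+o(h^{-2}).$$
The integral increases strictly with $\kappa$, since $\partial_\kappa(E_+-U)=(r_+^2-r^2)/2>0$ in $\Omega_c$. Thus, for small $h$, the curve has a resonance in every fixed interval around $1/W_0$.

Apply Theorem 1(b). By (2.1) and the gap $ch$, the part $\psi^p$ is exponentially close to a multiple of $\chi$. Interior elliptic estimates give $C^1$ convergence. The limit changes sign near each of its zeros, so the nodal sets converge as well. ∎

## 3. Conclusion

For the quadrupole Hamiltonian itself, we have located the eigenfunctions that occupy both kinds of wells, found the sharp exponential rate (2.3) of their occurrence, and counted the resonances that produce them. This puts the comparison proposed in [1] on a rigorous footing and shows its range. At a typical $W$, one of the two parts is exponentially small. After tuning to a resonance the parts can have any prescribed weights, and the local states from which they are built sample the two wells without correlation.

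The results are asymptotic and concern the $A_1$ class. Chaos in the central well is not proved here. It enters only through the classical variance in Corollary 1. We also do not prove that most resonances are isolated. At a non-isolated resonance, (2.1) identifies each part only as a combination of exponentially close local states, while Theorem 3 and Corollary 1 describe those local states. Theorem 1(a,b), Theorem 2 and Corollary 2 concern exact eigenfunctions and require no isolation assumption.
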